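\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\md}{\mathrm{mid}}

\begin{document}

\title[Glancing hypersurfaces at cusp points]{Smooth classification of glancing hypersurfaces at cusp points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to $C^\infty$ symplectomorphisms, pairs of hypersurfaces at a glancing point of order two, such as the one defined by an asymptotic ray of an obstacle or by an inflection point of a billiard table. The answer is a normal form whose Taylor coefficients are a complete set of invariants. In particular, formal equivalence implies smooth equivalence. We show that this implication fails at every higher order. For Arnold's coarser problem, in which only one hypersurface and its intersection with the other are kept, it holds exactly up to order three.

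\smallskip
\noindent\textit{Keywords}: glancing hypersurfaces; asymptotic ray; billiards; normal forms; flat invariants.

\noindent\textit{Subject classification}: 53D05, 58K50, 37C83, 37J40
\end{abstract}

\maketitle

\section{Introduction}

Glancing hypersurfaces describe rays that touch the boundary of an obstacle. Let $\Gamma$ be a hypersurface in a Riemannian manifold. The cotangent bundle contains the hypersurface $Y$ of unit covectors and the hypersurface $Z$ of covectors based at $\Gamma$. The characteristics of $Y$ are the geodesics, and those of $Z$ give the law of reflection. If a geodesic has tangency of order $k$ with $\Gamma$, then generically the pair $(Y,Z)$ has a \textit{glancing point of order $k$}. The case $k=2$ is that of an asymptotic ray or, in the plane, of an inflection point. Its simplest model is
$$
Y=\{y=0\},\qquad Z=\{x^3+ax+b=0\},
$$
where $(x,y,a,b,w)$ are Darboux coordinates with $\{y,x\}=\{b,a\}=1$ and $w\in\R^{2n-2}$. The projection of $W=Y\cap Z$ to the space of rays is then a Whitney cusp.

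Melrose \cite{Melrose1976} proved that all glancing pairs of order one of a given dimension are $C^\infty$ symplectically equivalent. This theorem is basic for the theory of diffraction and for billiards near a convex boundary \cite{Hormander, Marvizi1982, Glutsyuk2021}. Its analytic analogue is false \cite{Oshima1978}. For $k=2$, pairs have moduli already at the formal level; see \cite{Melrose1981} and \cite[Appendix 16]{Arnold1989}. Attention therefore moved to a coarser object, the \textit{flag} $W\subset Y$. Arnold \cite{Arnold1981, Arnold1983} gave formal normal forms of flags for $k=2,3$, and Voronin \cite{Voronin1993} found functional moduli in the analytic version of this problem. To our knowledge, the pairs themselves have not been classified smoothly for any $k\ge2$, and it was not known whether they have invariants other than the formal ones.

We solve the smooth equivalence problem for $k=2$, and we decide for every $k$ whether the formal invariants suffice. The results are as follows:

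i) every pair of order two is $C^\infty$ equivalent to
\begin{equation}\label{eq/nf}
Y=\{y=0\},\qquad Z=\{x^3+ax+b+R(x,y,w)=0\},
\end{equation}
where $R(x,0,w)=0$ and the Taylor series of $R$ in $(x,y)$ has the form
\begin{equation}\label{eq/series}
\sum_{(l,j)\in I}c_{lj}(w)x^ly^j,\qquad I=\{(l,j)\colon 0\le l\le 2j-1,\ l\ne 2j-2\};
\end{equation}
the functions $c_{lj}$, up to a common symplectic change of $w$, are a complete invariant (Theorem~\ref{theorem/nf});

ii) for $k\ge3$, every formal class of pairs contains uncountably many smooth classes (Theorem~\ref{theorem/pairs});

iii) for flags, the same happens for all $k\ge4$ (Theorem~\ref{theorem/flags}), whereas Arnold's normal forms for $k\le 3$ hold smoothly (Theorems~\ref{theorem/nf} and~\ref{theorem/swallowtail}).

We have not been able to consult the texts of \cite{Melrose1981, Voronin1993}, which may contain smooth versions of the normal forms of flags. We therefore claim no priority for the second half of iii), but we prove it in full.

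Moser's homotopy method reduces the smooth part of i) to a linear equation on $W$. For $k=1$, such equations are solved by summation along the orbits of the billiard map, as in \cite{Melrose1976}. For $k=2$, a ray can meet $\Gamma$ three times, so the reflections form a branching correspondence. Our main observation is that reflection at the \textit{middle} one of the three points is a single-valued map which carries the whole correspondence. Moreover, the distortion of its iterates is bounded by a power of the factor by which the angle of incidence has decreased.

\section{Main results}

In this section, we show that formally equivalent pairs of order two are smoothly equivalent. All objects are $C^\infty$ germs, and a function is \textit{flat} on a set if it vanishes there with all derivatives. We use Borel's lemma, Whitney's theorem on even functions and Malgrange's preparation theorem in their standard forms \cite{Golubitsky1973}.

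Let $(M,\omega)$ be a symplectic manifold of dimension $2n+2$, and write $X_hf=\{h,f\}$. Let $Y=\{y=0\}$ and $Z=\{F=0\}$ pass through $O$, and put $F^{(j)}=X_y^jF$. The pair $(Y,Z)$ is \textit{glancing of order} $k\ge1$ if, at $O$,
$$
F^{(1)}=\dots=F^{(k)}=0,\qquad F^{(k+1)}\ne0,\qquad \{F,F^{(1)}\}\neq0,
$$
and $dy,dF,\dots,dF^{(k-1)}$ are independent. The points of order $k$ form the submanifold $S=\{y=F=\dots=F^{(k)}=0\}$. Two pairs are \textit{equivalent} if a germ of a symplectomorphism carries one to the other. They are \textit{formally equivalent} if, after such a map, they have the same $Y$ and their functions $F$ can be chosen to differ by a function flat on $S$. The same terms are used for flags $W=Y\cap Z\subset Y$.

Let $\pi\colon Y\to U$ be the projection to the symplectic space of characteristics of $Y$; we identify $S$ with $\pi(S)$. Any coordinate $x$ along the fibres of $\pi$ and any Darboux coordinates $z$ on $U$ extend to Darboux coordinates $(x,y,z)$ on $M$ with $Y=\{y=0\}$ and $\{y,x\}=1$. (Extend $x$ arbitrarily and use the flow of $X_x$, which is transversal to $Y$.) In particular, a diffeomorphism of $Y$ preserving $\omega|_Y$ extends to a symplectomorphism. By the preparation theorem, $x$ can be chosen so that $W$ is the zero set in $Y$ of
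\begin{equation}\label{eq/P}
P=x^{k+1}+a_1(z)x^{k-1}+\dots+a_k(z).
\end{equation}
The $da_i$ are independent, and $\{a_k,a_{k-1}\}\ne0$ if $k\ge2$.

Let $k=2$, and complete $(a,b)=(a_1,a_2)$ to (non-canonical) coordinates $(a,b,w)$ on $U$. With $\theta=P_x$, the functions $(x,\theta,w)$ are coordinates on $W$, in which $S=\{x=\theta=0\}$ and
\begin{equation}\label{eq/cusp}
a=\theta-3x^2,\quad b=2x^3-\theta x,\quad \Delta:=-4a^3-27b^2=\theta^2(9x^2-4\theta).
\end{equation}
Since $X_Fy=-F^{(1)}$ and $X_F^2y\ne0$, the projection of $W$ along the characteristics of $Z$ has a fold on $\{\theta=0\}$. Let $\sigma$ be the involution of this fold. The next theorem needs no symplectic structure, and $w$ may have any dimension.

\begin{theorem}\label{theorem/equation}
Let $\pi(x,\theta,w)=(a,b,w)$ be given by \eqref{eq/cusp}, and let $\sigma$ be an involution with fixed point set $\{\theta=0\}$. If $r$ is flat on $S$ and $r\circ\sigma=-r$, then there is a smooth function $u(a,b,w)$, flat on $S$, such that
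\begin{equation}\label{eq/coh}
u\circ\pi-u\circ\pi\circ\sigma=r.
\end{equation}
\end{theorem}

\begin{proof}
Step 1. We reduce to the case where $r$ is flat on $\{\theta=0\}$. By Hadamard's lemma,
$$
\sigma(x,\theta,w)=(x+\theta\chi,\ -\theta+\theta^2\psi,\ w+\theta\zeta)
$$
with smooth $\chi,\psi,\zeta$. If $\varphi(x,w)$ is flat on $\{x=0\}$, then $u=\varphi((b/2)^{1/3},w)\Delta^j$ is smooth and flat on $S$. We have $u\circ\pi=\theta^{2j}K$, where $K=\varphi((x^3-\theta x/2)^{1/3},w)(9x^2-4\theta)^j$. Up to $O(\theta^{2j+2})$, the left hand side of \eqref{eq/coh} is thus $\theta^{2j+1}$ times
\begin{multline*}
(2K_\theta-\chi K_x-\zeta\cdot K_w+2j\psi K)|_{\theta=0}=\\
-\frac{(9x^2)^j}{3x}\Big((1+3x\chi)\varphi_x+3x\zeta\cdot\varphi_w+\frac jx\Big(\frac83+6x\chi-6x^2\psi\Big)\varphi\Big).
\end{multline*}
Every function flat on $\{x=0\}$ is obtained in this way. Indeed, in a flow box of the field $\partial_x+3x(1+3x\chi)^{-1}\zeta\cdot\partial_w$, the equation for $\varphi$ reads $\partial_x(E\varphi)=Ef$. Here $f$ is flat and $E$ is $|x|^{8j/3}$ times a smooth positive function, so $\varphi=E^{-1}\int_0^xEf\,dx$ is smooth and flat. The flow box does not depend on $j$.

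A $\sigma$-odd function that is $O(\theta^{2j})$ is $O(\theta^{2j+1})$. Hence we can choose $\varphi_0,\varphi_1,\dots$ successively so that $\sum_j\varphi_j((b/2)^{1/3},w)\Delta^j$ solves \eqref{eq/coh} to all orders in $\theta$. Apply Borel's lemma with $\Delta$ as an independent variable, and then substitute $\Delta=\Delta(a,b)$. We get a smooth function, flat on $S$, which solves \eqref{eq/coh} up to an error flat on $\{\theta=0\}$.

Step 2. Let $C=\{\Delta>0\}\subset U$. Over $C$, the polynomial $P$ has roots $x_1<x_2<x_3$. Put
$$
s_1=x_2-x_1,\qquad s_2=x_3-x_2,\qquad d=s_1s_2.
$$
The points of $W$ with $\theta<0$ are exactly the middle roots, and there $3x=s_1-s_2$, $\theta=-d$. Let $\md\colon C\to\{\theta<0\}$ be the corresponding inverse of $\pi$, and put
$$
T=\pi\circ\sigma\circ\md\colon C\to U,\qquad g=r\circ\md.
$$
Both sides of \eqref{eq/coh} are $\sigma$-odd. It is therefore enough to solve this equation for $\theta<0$, that is, to solve $u-u\circ T=g$ on $C$.

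Let $A>0$ be an upper bound for $|\zeta|$, and put $U_\varepsilon=\{|w|+A|a|<\varepsilon\}$ and $C_\varepsilon=C\cap U_\varepsilon$. On $C$ we have $|a|=d+3x_2^2$. For small $\varepsilon$ and $z\in C_\varepsilon$,
$$
a(Tz)-a(z)=2d+O(d^2+|x_2|d)\ge d,\qquad |w(Tz)-w(z)|\le Ad.
$$
Since $a\le0$ on $\overline C$, the map $T$ sends $C_\varepsilon$ into the open set $U'=U_\varepsilon\cup(U\setminus\overline C)$.

Step 3. For a function $f$ and a map $T$ given in some coordinates $z$, put
$$
|f|_l=\sum_{|\alpha|\le l}\frac{|\partial^\alpha f|}{\alpha!},\qquad
e_l=\max_i\sum_{1\le|\alpha|\le l}\frac{|\partial^\alpha(T_i-z_i)|}{\alpha!}.
$$
The sum of the absolute values of the coefficients of a polynomial is submultiplicative. Composing Taylor polynomials, we get
\begin{equation}\label{eq/chain}
|f\circ T|_l(z)\le(1+e_l(z))^l\,|f|_l(Tz).
\end{equation}
On $C$ we use the coordinates $(\log s_1,\log s_2,w)$. We claim that, whenever $z\in C_\varepsilon$ and $Tz\in C$,
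\begin{equation}\label{eq/key}
\frac1{d(Tz)}\ge\frac1{d(z)}+1,\qquad 1+e_l(z)\le\Big(\frac{d(z)}{d(Tz)}\Big)^{N_l},
\end{equation}
with constants $N_l$. This is Lemma~\ref{lemma/key} below.

Let $\mathcal F$ be the space of smooth functions on $C_\varepsilon$ with $|f|_l=O(d^N)$ for all $l$ and $N$. By Step 1, $g\in\mathcal F$. We have $s_i\ge d$, and $|P_x|\ge d$ at all three roots. Hence the derivatives of $\log s_i$ in $(a,b)$ are bounded by powers of $1/d$. It follows that an element of $\mathcal F$, extended by zero, is smooth on $U'$ and flat outside $C$.

Put $g_0=g$ and $g_{j+1}=g_j\circ T$; we check inductively that $g_j\in\mathcal F$. The function $g_j$ is smooth on $C_\varepsilon$, and it is flat at $z$ unless $Tz,\dots,T^jz$ all lie in $C$. If they do, let $d_i=d(T^iz)$. By \eqref{eq/chain} and \eqref{eq/key},
$$
|g_j|_l(z)\le(d_0/d_j)^{lN_l}\,|g|_l(T^jz)\le C_{l,N}\,d_j^{N+2}\le C_{l,N}\,\frac{d_0^N}{(1+j)^2},
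$$
with constants independent of $j$ and $z$. Thus $g_j\in\mathcal F$ and $u=\sum_jg_j\in\mathcal F$. The extension of $u$ by zero is the required solution.
\end{proof}

It remains to justify the estimates of Step 3.

\begin{lemma}\label{lemma/key}
The inequalities \eqref{eq/key} hold if $\varepsilon$ is small enough.
\end{lemma}

\begin{proof}
Write $\md(z)=(x,-d,w)$ and $\sigma(\md(z))=(x',\theta',w')$, so that $x'=x+O(d)$ and $\theta'=d+O(d^2)$. Let $s_1',s_2',d'$ refer to $Tz$. Since $Tz\in C$, \eqref{eq/cusp} gives $9x'^2>4\theta'$. Hence $9x^2>3d$, and $x'/x$ is close to $1$. We assume $x>0$; in the other case the two gaps exchange roles.

Put $\kappa=s_2/s_1$, $\eta=s_2'/s_1'$ and $\beta=\theta'/(9x'^2)$. Then $\kappa<1$ and $(1-\kappa)^2>3\kappa$, so $\kappa<1/4$. As $x'$ and $\theta'$ are positive, $x'$ is the largest root over $Tz$. Therefore
$$
3x'=s_1'(1+2\eta),\quad \theta'=d'(1+\eta),\quad \beta=\frac{\eta(1+\eta)}{(1+2\eta)^2},\quad 1-4\beta=\frac1{(1+2\eta)^2}.
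$$
In particular,
\begin{equation}\label{eq/small}
\kappa\le\frac{d}{9x^2}\le2\beta\le2\min(\eta,1).
\end{equation}
Since $x$ is small, it follows that
$$
\frac d{d'}=(1+\eta)(1+O(d))\ge1+\frac\eta2,\qquad \frac1{d'}-\frac1d\ge\frac\eta{2d}\ge\frac1{36x^2}\ge1.
$$

Now write $T$ as the composition of three maps:
\begin{multline*}
(\log s_1,\log s_2,w)\mapsto\Big(\log3x,\log\frac d{3x},w\Big)\\
\mapsto\Big(\log3x',\log\frac{\theta'}{3x'},w'\Big)\mapsto(\log s_1',\log s_2',w').
\end{multline*}
The first adds $(\log(1-\kappa),-\log(1-\kappa),0)$, whose derivatives are $O(\kappa)$. The second adds a smooth function of $(x,d/x,w)$ that vanishes for $d/x=0$, so its derivatives in the logarithmic coordinates are $O(d/x)$. By \eqref{eq/small}, both bounds are $O(\min(\eta,1))$. The third map adds
$$
\Big(\log\sqrt{1-4\beta},\ \log\frac2{1+\sqrt{1-4\beta}},\ 0\Big).
$$
Since $\log\beta$ is a difference of two coordinates, the derivatives of this term of order $l\ge1$ are $O(\beta(1-4\beta)^{-l})$. Altogether, $e_l\le C_l\,\eta(1+\eta)^{2l}$. This is at most $(1+\eta/2)^{N_l}-1$ for all $\eta>0$ if $N_l$ is large.
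\end{proof}

Now let $F_t=F+tf$, $t\in[0,1]$, where $f$ is flat on $S$, and let $Z_t=\{F_t=0\}$. We look for Hamiltonians $h_t$ that are constant on the characteristics of $Y$ and satisfy
$$
X_{F_t}h_t=f\ \text{ on } Z_t,\qquad dh_t=0\ \text{ on } S.
$$
Their flow fixes $S$, preserves $Y$ and carries $Z_0$ to $Z_t$. By a partition of unity, it suffices to work locally in $t$. We include $t$ among the variables $w$ and omit it from the notation.

Solve $X_FH=f$ on $Z$, with $H=0$ on the transversal $\{F^{(1)}=0\}\supset S$. Then $H$ is flat on $S$. Apply Theorem~\ref{theorem/equation} to $r=H|_W-H|_W\circ\sigma$. The function $u\circ\pi-H$ on $W$ is then $\sigma$-invariant. By Whitney's theorem, it extends to a first integral $v$ of $X_F$ on $Z$, flat on $S$. The functions $u\circ\pi$ on $Y$ and $H+v$ on $Z$ agree on the transversal intersection $W$, and any common extension $h$ has the required properties. This proves the following.

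\begin{theorem}\label{theorem/main}
Formally equivalent glancing pairs of order two are $C^\infty$ equivalent. \qed
\end{theorem}

\section{Smooth normal form and invariants}

Theorem~\ref{theorem/main} turns the smooth classification into an algebraic problem, which can be solved explicitly.

\begin{theorem}\label{theorem/nf}
Every glancing pair of order two is $C^\infty$ equivalent to a pair \eqref{eq/nf}--\eqref{eq/series}. Two such pairs, with coefficients $c_{lj}$ and $c_{lj}'$, are equivalent if and only if there is a symplectomorphism $\phi$ of $(\R^{2n-2},0)$ such that $c_{lj}=c_{lj}'\circ\phi$ for all $(l,j)\in I$ on a common neighbourhood of $0$.
\end{theorem}

By Borel's lemma, any smooth functions $c_{lj}$ with a common domain occur.

\begin{proof}
Step 1. In \eqref{eq/P}, replace $x$ by $x/\{a_2,a_1\}^{1/5}$. The new coefficients satisfy $\{a_2,a_1\}=1$ on $S$. Put $b=a_2$, define $a$ by $\{b,a\}=1$ and $a|_{a_1=0}=0$, and complete these functions to Darboux coordinates $(x,y,a,b,w)$. Then $a_1-a\in(a,b)^2$.

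Give $x,a,b,y$ the weights $1,2,3,4$. Let $E_d$ be the ideal generated by the monomials in these variables of weight at least $d$; then $\{E_d,E_e\}\subset E_{d+e-5}$. From now on $P=x^3+ax+b$, and we may take $F\in P+E_4$.

Let $\mathcal P_d$ be the space of real polynomials of weight $d$. Let $\mathcal H_d\subset\mathcal P_d$ consist of those whose restriction to $Y$ does not depend on $x$. Let $\mathcal N_d\subset\mathcal P_d$ be spanned by the monomials $x^ly^j$ of weight $d$ with $(l,j)\in I$. By Lemma~\ref{lemma/algebra} below,
\begin{equation}\label{eq/split}
\mathcal P_d=\big(P\,\mathcal P_{d-3}+\{P,\mathcal H_{d+2}\}\big)\oplus\mathcal N_d.
\end{equation}

Step 2. Consider series $h=\sum_{e\ge6}h_e$ and $g=\sum_{e\ge1}g_e$ with $h_e\in C^\infty(S)\otimes\mathcal H_e$ and $g_e\in C^\infty(S)\otimes\mathcal P_e$. The part of weight $d\ge4$ of $(1+g)\exp(X_h)F$ equals $Pg_{d-3}-\{P,h_{d+2}\}$ plus terms determined by $F$ and by the earlier $h_e$ and $g_e$. By \eqref{eq/split}, we can successively put all these parts into $C^\infty(S)\otimes\mathcal N_d$.

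By Borel's lemma, realise $g$ and $h$ by smooth functions, with $h|_Y$ independent of $x$. The time-one map of $X_h$ preserves $Y$, fixes $S$ and acts on Taylor series along $S$ as $\exp X_h$. So the pair is formally equivalent to \eqref{eq/nf}, and Theorem~\ref{theorem/main} gives the normal form. The same theorem shows that the condition on the $c_{lj}$ is sufficient.

Step 3. Conversely, let a symplectomorphism $\Phi$ preserve $Y$ and carry the zero set of $F=P+R$ to that of $F'=P+R'$. It preserves the symplectic submanifold $S$; put $\phi=\Phi|_S$. Composing with $\id\times\phi^{-1}$, we may assume $\phi=\id$. We have to show that $R-R'$ is flat on $S$.

The map $\Phi^*$ preserves the ideals $(y)$ and $(y,P)$. On $Y$, the functions $\Phi^*a$ and $\Phi^*b$ do not depend on $x$ and vanish on $S$. Hence $\Phi^*a\in E_2$, and then $\Phi^*b=\Phi^*(P-x^3-ax)\in E_3$. Thus, up to terms of higher weight, $\Phi^*$ multiplies $x,a,b,y$ by functions $\lambda_1,\dots,\lambda_4$ of $w$. From $\Phi^*P\in(y,P)$ we get $\lambda_2=\lambda_1^2$ and $\lambda_3=\lambda_1^3$. The Poisson brackets give $\lambda_2\lambda_3=\lambda_1\lambda_4=1$. So all $\lambda_i$ equal $1$.

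Consequently, $\Phi^*-\id$ raises the weight in $C^\infty(S)[[x,a,b,y]]$. Its logarithmic series defines a formal symplectic vector field $\log\Phi^*$, which raises the weight and is tangent to $Y$. It equals $X_h$ for a series $h$ with $h|_S=0$. Applying $X_h$ to $x,a,b,y$, we see that $h$ is of the type considered in Step 2.

Suppose that $R-R'$ has a non-zero lowest part, of weight $d$, and let $h_e$ be the lowest part of $h$. The lowest part of any multiple of $F$ is divisible by $P$. We apply this to $\exp(X_h)F'-F$. If $e<d+2$, we get $\{P,h_e\}\in(P)$, so $h_e=Pyq$ for some $q$ by Lemma~\ref{lemma/algebra}. The flow of the Hamiltonian $-F'yq$ preserves $Y$ and $\{F'=0\}$, and composing $\Phi$ with its time-one map increases $e$. We may therefore assume $e\ge d+2$. Then, for each $w$, the lowest part of $R-R'$ lies in both summands of \eqref{eq/split}. This is a contradiction.
\end{proof}

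\begin{lemma}\label{lemma/algebra}
The decomposition \eqref{eq/split} holds. Moreover, if $h\in\mathcal H_e$ with $e>0$ and $\{P,h\}\in(P)$, then $h\in(Py)$.
\end{lemma}

\begin{proof}
On $\{P=0\}$ use the coordinates $(x,\theta,y)$, where $\theta=3x^2+a$. Then $X_P=\partial_\theta-\theta\partial_y$, and its polynomial first integrals are the polynomials in $x$ and $\theta^2+2y$. Put
$$
Jf=\int_{-\theta}^{\theta}f\Big(x,\tau,\frac{\theta^2-\tau^2}2\Big)d\tau,\qquad \delta h=h(x,\theta,0)-h(x,-\theta,0).
$$
Then $J\{P,h\}=\delta h$, and $J(x^ly^j)$ is a positive multiple of $x^l\theta^{2j+1}$.

A polynomial $f\in\mathcal P_d$ lies in the first summand of \eqref{eq/split} if and only if $Jf\in\delta\,\R[a,b]$. Necessity is clear. Conversely, let $Jf=\delta u$, and take a homogeneous polynomial $h$ on $\{P=0\}$ with $X_Ph=f$. Then $(h-u)|_{y=0}$ is even in $\theta$. After subtracting a first integral from $h$, we have $h-u\in(y)$, so $h$ extends to an element of $\mathcal H_{d+2}$.

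For $i=0,2,3,4,\dots$, let $m_i$ be the monomial $a^p$ or $a^pb$ of weight $i$. The products $m_i\Delta^j$ form a basis of $\R[a,b]$. By \eqref{eq/cusp}, up to a non-zero constant factor,
$$
m_i\Delta^j=\theta^{2j}\Big(x^{i+2j}-\Big(\frac i6+\frac{4j}9\Big)x^{i+2j-2}\,\theta+O(\theta^2)\Big).
$$
So, unless $i=j=0$, the term of $\delta(m_i\Delta^j)$ of lowest order in $\theta$ is a non-zero multiple of $x^{i+2j-2}\theta^{2j+1}$. These monomials are distinct. The $\theta$-odd monomials that do not occur among them are exactly the $x^l\theta^{2j+1}$ with $(l,j)\in I$. This proves \eqref{eq/split}, and it shows that the kernel of $\delta$ on $\R[a,b]$ consists of the constants.

In the second statement we have $\delta h=0$, so $h|_Y=0$. The restriction of $h$ to $\{P=0\}$ is then a first integral that vanishes for $y=0$, so it is zero.
\end{proof}

For plane billiards, $S$ is a point and the invariants $c_{lj}$ are numbers. The \textit{billiard correspondence} consists of the pairs of oriented lines $(\pi(p),\pi(\sigma(p)))$, $p\in W$. We obtain the following.

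\begin{corollary}
Let two smooth plane curves have contact of infinite order at a point where the curvature has a simple zero. Then, near the tangent line, their billiard correspondences are conjugate by a $C^\infty$ area-preserving map of the space of oriented lines. \qed
\end{corollary}

\section{Glancing of higher order}

Let now $k\ge3$. Write \eqref{eq/P} as $P=p_a(x)+bx+c$, where $a=(a_1,\dots,a_{k-2})$, $b=a_{k-1}$ and $c=a_k$. Put $\Sigma=\{P=P_x=0\}\subset Y$. A \textit{bitangent} is an ordered pair of distinct points $p=(x_1,z)$, $q=(x_2,z)$ of $\Sigma$ at which $P_{xx}\ne0$. Near $O$,
\begin{equation}\label{eq/bracket}
\{P(x_1,\cdot),P(x_2,\cdot)\}=(x_1-x_2)\big(\{b,c\}+o(1)\big)\ne0.
\end{equation}
In particular, the bitangents form a manifold $\mathcal B$ of dimension $2n-2$. They accumulate at $O$, as the polynomials $(x^2-\varepsilon^2)^2x^{k-3}$ show.

\begin{theorem}\label{theorem/pairs}
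The formal class of any glancing pair of order $k\ge3$ contains uncountably many $C^\infty$ classes.
\end{theorem}

\begin{proof}
Step 1. The points of a bitangent are glancing of order one. By Melrose's theorem \cite{Melrose1976}, \cite[Section 21.4]{Hormander}, near such a point $p$ there are Darboux coordinates $(x,y,f,g,\dots)$, with $\{y,x\}=\{f,g\}=1$, in which $Y=\{y=0\}$ and $Z=\{x^2=y+f\}$. We regard $f=f_p$ as a function on $U$.

Its Taylor series at $\pi(p)$ is an invariant of the pair; this is the interpolating Hamiltonian of \cite{Melrose1976, Marvizi1982}. Indeed, the product of the two fold involutions of $W$ is the time-one map of $-2x\partial_g$. It is unipotent, so it determines its formal logarithm. The contraction of this field with $\omega|_W$ is $\pm\frac43d(x^3)$, and this determines the Taylor series of $x^2=f\circ\pi$.

Let $L=2n-1$, and define a smooth map $\kappa\colon\mathcal B\to\R^L$ by
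$$
\kappa_j(p,q)=(X_{f_p}^jf_q)(\pi(p)),\qquad j=1,\dots,L.
$$
Its image has measure zero, equivalences preserve $\kappa$, and $\kappa_1\ne0$ by \eqref{eq/bracket}.

Step 2. Return to the coordinates $(x,y,z)$ at $O$, and fix a bitangent $(p,q)$ over $z_0$. For $t\in\R^L$, let $\psi^t_s$ be the flow on $U$ of the Hamiltonian $f_p\sum_jt_jf_q^j$, cut off outside a small ball around $z_0$. Put
$$
\Psi^t(x,y,z)=(x,y,\psi^t_{\chi(x)}(z)),
$$
where $\chi=0$ near $x(p)$ and $\chi=1$ near $x(q)$. The pair $(Y,\Psi^t(Z))$ still has the bitangent $(p,q)$, with the same $f_p$ and with $f_q$ replaced by $f_q\circ\psi^t_{-1}$. If $\gamma$ is the trajectory of $X_{f_p}$ through $z_0$, then
$$
\partial_{t_j}|_{t=0}\,f_q(\psi^t_{-1}(\gamma(s)))=-\kappa_1^{j+1}s^j+O(s^{j+1}).
$$
Hence $t\mapsto\kappa(p,q)$ is a local diffeomorphism at $t=0$.

Step 3. Do this simultaneously for a sequence of bitangents tending to $O$, in disjoint balls that miss $S$. At the $N$-th bitangent use the parameter $\delta_Nt$, where $t\in[0,1]^L$. If $\delta_N>0$ decreases fast enough, the resulting maps converge in $C^\infty$ to a diffeomorphism infinitely tangent to the identity on $S$. We get pairs $(Y,Z^t)$ formally equivalent to $(Y,Z)$.

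If $(Y,Z^t)$ is equivalent to $(Y,Z^{t_0})$, then for all large $N$ the value of $\kappa$ at its $N$-th bitangent lies in the null set associated with $t_0$. By Step 2, such $t$ form a null set. Countably many classes therefore cannot cover $[0,1]^L$.
\end{proof}

We turn to flags. Complete $(a,b,c)$ to coordinates $(a,b,c,w)$ on $U$. Then $(x,a,w)$ are coordinates on $\Sigma$, where $b=-p_a'$ and $c=xp_a'-p_a$. With $m=p_a''$, we have $\pi_*\partial_x=m(x\partial_c-\partial_b)$. The Hamiltonian field of $P(x,\cdot)$ on $U$ lies in $\ker d_zP$. It therefore equals $\nu(x\partial_c-\partial_b+\pi_*\Xi)$, where $\Xi$ is a smooth combination of $\partial_a,\partial_w$ on $\Sigma$ and $\nu|_S=\{b,c\}\ne0$. The field $V=\partial_x+m\Xi$ spans the kernel of $\omega|_\Sigma$, and for functions $h$ on $U$,
\begin{equation}\label{eq/V}
V(h\circ\pi)=m\{P,h\}/\nu.
\end{equation}
Identify $\{x=0\}\subset\Sigma$ with the symplectic manifold $Q=\{b=c=0\}\subset U$, and let $\rho\colon\Sigma\to Q$ be the projection along $V$.

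Extend a function $\varphi$ on $Q$ to $\hat\varphi$ on $U$, first along $X_b$ and then along $X_c$. Then $\{c,\hat\varphi\}=0$ and $\{b,\hat\varphi\}\in(b)$. So $\{P,\hat\varphi\}=x^2\beta$ on $\Sigma$, with $\beta|_S=\{a_{k-2},\varphi\}_Q$. The function $u=\varphi\circ\rho-\hat\varphi\circ\pi$ vanishes for $x=0$ and satisfies $u_x=-m(x^2\beta/\nu+\Xi u)$. Hence $u$ and $\Xi u$ are divisible by $x^3$. If $p=(x_1,a,w)$ and $q=(x_2,a,w)$ have the same image in $U$, it follows that
\begin{equation}\label{eq/jump}
\varphi(\rho(q))-\varphi(\rho(p))=-\int_{x_1}^{x_2}mx^2B_\varphi\,dx,\qquad B_\varphi|_S=\frac{\{a_{k-2},\varphi\}_Q}{\{b,c\}},
\end{equation}
where $B_\varphi$ is smooth on $\Sigma$.

\begin{theorem}\label{theorem/swallowtail}
All flags of order three of a given dimension are $C^\infty$ equivalent. In suitable Darboux coordinates, they take Arnold's form
$$
Y=\{y=0\},\qquad W=\{y=x^4+p_1x^2+q_2x+p_2=0\}.
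$$
\end{theorem}

\begin{proof}
Step 1. Changing the sign of $x$ if necessary, assume $\{b,c\}>0$. Any two triples $(a,b,c)$ of independent functions with this property, vanishing at $0$, are joined by a smooth path of such triples. To see this, contract them to their linear parts, and note that $a$ only has to avoid a subspace of codimension $2n-2\ge2$. Let $P_t$ be the corresponding family. We shall find $h_t$ on $U$ with
\begin{equation}\label{eq/flag}
\{P_t,h_t\}=\partial_tP_t\ \text{ on }\Sigma_t,\qquad dh_t(0)=0.
\end{equation}
Then $\partial_tP+X_hP+\xi P_x\in(P)$ for a smooth $\xi$, and setting $z=0$ gives $\xi(O)=0$. The flow of $X_h+\xi\partial_x$ fixes $O$, preserves $\omega|_Y$ and carries $W_0$ to $W_t$. As before, we work locally in $t$ and include $t$ among the variables $w$.

Here $m=12x^2+2a$. On $D=\{a=-2x^2\}\subset\Sigma$, with coordinates $(x,w)$, the map $\pi$ is invariant under $\iota(x,w)=(-x,w)$. For a function $H$ on $\Sigma$, put $\delta H=H|_D-H|_D\circ\iota$. The integrals of $(12s^2-4x^2)s^j$ over $[-x,x]$ are $0$, $0$ and $\frac{32}{15}x^5$ for $j=0,1,2$. Hence $H_x\in(m)$ implies $\delta H\in(x^5)$. This applies to the solution $H_0$ of $VH_0=m\,\partial_tP/\nu$ with $H_0|_Q=0$.

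Step 2. We solve $\delta(\varphi\circ\rho)=-\delta H_0$ for a function $\varphi$ on $Q$. The field $\frac{32}{15}\{b,c\}^{-1}\{a,\cdot\}_Q$ is non-zero and tangent to $S$; choose $w$ so that it equals $\partial_{w_1}$ there. On $D$ we have $\rho=(-2x^2,w)+O(x^3)$. So there are coordinates $(\tilde x,\tilde w)$ on $D$, with $\tilde x=x+O(x^2)$, in which $\rho=(-2\tilde x^2,\tilde w)$. Let $\tau$ change the sign of $\tilde x$, and put $\mu=\tau\circ\iota$. Applying \eqref{eq/jump} to $a$ and $w$, and using parity, we get
$$
\mu(\tilde x,\tilde w)=(\tilde x,\ \tilde w_1+\tilde x^5,\ \tilde w_2,\dots)+O(\tilde x^6).
$$
For $\varphi=a^j\psi(w)$, this gives
$$
\delta(\varphi\circ\rho)=-(-2)^j\tilde x^{2j+5}(\partial_{w_1}\psi+j\gamma\psi)+O(\tilde x^{2j+6})
$$
with a smooth $\gamma(w)$. Solve the resulting ordinary differential equations successively, with $\psi=0$ for $w_1=0$, and apply Borel's lemma. We are left with an $\iota$-odd right hand side $r$ that is flat on $\{\tilde x=0\}$.

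Cut off $r$ and the $O(\tilde x^6)$ term of $\mu$ outside a neighbourhood of the origin, and put $G=\frac12\sum_{j\ge0}r\circ\mu^j$. Each step moves $\tilde w_1$ by at least $|\tilde x|^5/2$ in a fixed direction and changes $\log|\tilde x|$ by $O(|\tilde x|^5)$. So, until the orbit has passed the supports, $\sum|\tilde x_j|^5$ is bounded and $\tilde x_j$ is comparable with $\tilde x_0$. This takes $O(|\tilde x_0|^{-5})$ steps. In the coordinates $(\log|\tilde x|,\tilde w)$ we have $e_l=O(|\tilde x|^5)$. By \eqref{eq/chain}, $G$ is smooth and flat on $\{\tilde x=0\}$.

Near the origin, $G-G\circ\mu=r/2$. Hence $K=G+G\circ\tau$ satisfies $K-K\circ\iota=r$. Being $\tau$-invariant, $K$ is the pull-back under $\rho$ of a smooth function flat on $S$. This completes the construction of $\varphi$. Note that $d\varphi(0)$ vanishes on $\{w_1=0\}$.

Step 3. The function $H=H_0+\varphi\circ\rho$ satisfies $H_x\in(m)$ and $\delta H=0$. By Lemma~\ref{lemma/descent} below, $H=h\circ\pi$, and \eqref{eq/V} gives the first condition in \eqref{eq/flag}. For $z=0$, this condition says that $X_hP$, a polynomial of degree at most two in $x$, is divisible by $x^3$. So $X_h(0)$ annihilates $a$, $b$ and $c$. It is therefore the Hamiltonian vector of $h|_Q=\varphi$ on $Q$, and $\{a,\varphi\}_Q(0)=0$. Thus $\partial_{w_1}\varphi(0)=0$, whence $d\varphi(0)=0$ and $dh(0)=0$.
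\end{proof}

\begin{lemma}\label{lemma/descent}
Let $k=3$. If $H_x\in(m)$ and $\delta H=0$, then $H=h\circ\pi$ for a smooth function $h$ on $U$.
\end{lemma}

\begin{proof}
On $\Sigma$ we have $b=-4x^3-2ax$ and $c=3x^4+ax^2$. By the preparation theorem, $\mathcal M=C^\infty(\Sigma)/\pi^*C^\infty(U)$ is generated by $x$ and $x^2$ over the functions of $(a,b,w)$. Modulo $a$, the products $bx$ and $b^2x^2$ are multiples of $c$ and $c^2$. So $x,x^2,bx^2$ span $\mathcal M/(a,w)\mathcal M$, and the preparation theorem gives
$$
H=h_0\circ\pi+n_1x+n_2x^2+n_3bx^2,\qquad n_i=n_i(a,w).
$$
The function $h_0\circ\pi$ satisfies both hypotheses. As $b=0$ on $D$, the condition $\delta H=0$ gives $n_1=0$ for $a\le0$. On $\{m=0\}=\{a=-6x^2\}$ we then have $0=H_x=2n_2x+16n_3x^4$. By parity, $n_2=n_3=0$ for $a\le0$.

For $a>0$ we have $m\ge2a$. There $x$ is a smooth function of $(a,b)$, with derivatives bounded by powers of $1/a$. Since the $n_i$ are flat on $\{a=0\}$, the last three terms of $H$ form a smooth function of $(a,b,w)$.
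\end{proof}

For $k\ge4$ there are several maps like $\mu$, and their commutators produce invariants.

\begin{theorem}\label{theorem/flags}
The formal class of any flag of order $k\ge4$ contains uncountably many $C^\infty$ classes.
\end{theorem}

\begin{proof}
Step 1. A \textit{cycle} is a sequence of bitangents $(p_i,q_i)$, $i\in\mathbb Z/L$, with $\rho(q_i)=\rho(p_{i+1})$. The characteristic arcs of $\Sigma$ from $q_i$ to $p_{i+1}$ project to a closed curve in $U$. The integral of a primitive $\lambda$ of the symplectic form over this curve is the \textit{action} of the cycle. Equivalences of flags preserve small cycles and their actions.

The actions of the cycles near $O$ form a null set. Indeed, define a smooth function on $\mathcal B^L$ by summing the integrals of $\pi^*\lambda$ over the segments from $q_i$ to $p_{i+1}$ that are straight in the coordinates $(x,\rho)$. At a cycle these segments are characteristic. So the first variation consists of boundary terms, and these cancel because $\pi(p_i)=\pi(q_i)$. The actions are thus critical values, and Sard's theorem applies.

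Step 2. We construct almost closed cycles. Let $p_{a^\circ}$ be the monic Chebyshev polynomial of degree $k+1$ with its affine part removed; note that $a^\circ_1\ne0$. Since $k\ge4$, the Chebyshev polynomial has two consecutive maxima and two consecutive minima. They give two distinct double tangents to the graph of $p_{a^\circ}$, which persist for $a$ near $a^\circ$. Let $c_1$ and $c_2$ be the integrals of $\xi^2p_{a^\circ}''(\xi)$ between the respective points of tangency. Integration by parts shows that $c_1$ is twice the signed area between the graph and the first tangent, so $c_1\neq0$.

Introduce rescaled coordinates $(\xi,\eta)$ on $\Sigma$ by
$$
x=\varepsilon\xi,\qquad (a,w)=(\varepsilon^2a_1^\circ,\dots,\varepsilon^{k-1}a^\circ_{k-2},0)+\varepsilon^{k-1}\eta.
$$
Then $\varepsilon^{-k-1}p_a$ and $\varepsilon V=\partial_\xi+O(\varepsilon)$ are smooth in $(\xi,\eta,\varepsilon)$ up to $\varepsilon=0$. Hence so is $\rho=\eta+O(\varepsilon)$. The two families of bitangents $(p,q)$, with $x(p)<x(q)$, define maps $g_1,g_2\colon\rho(p)\mapsto\rho(q)$ that are smooth in $(\eta,\varepsilon)$ near $(0,0)$. By \eqref{eq/jump},
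$$
g_i(\eta)=\eta+\varepsilon^3\big(c_iv+O(|\eta|+\varepsilon)\big)
$$
with a constant vector $v\ne0$. We call $\rho(p)$ the \textit{foot} of the bitangent, in whichever direction it is traversed.

Define words $G_0=g_2$ and $G_{N+1}=g_1G_Ng_1^{-1}G_N^{-1}$, with letters applied from left to right. Orders in $\varepsilon$ add under commutators, so $G_N=\id+O(\varepsilon^{3N+3})$. Apply $G_N$ to $\eta=0$. By induction, the letters $g_2^{\pm1}$ use feet at $\varepsilon^3jc_1v+O(\varepsilon^4)$ with $0\le j\le N$, and exactly one of them has $j=N$.

Fix a large $N$. Follow the word forwards from $0$ up to and including this special letter, and follow the rest of it backwards from $0$. We get a cycle with a single gap. The special bitangent leads from a point $p$ to a point $q$, while the next arc starts at a point $q'$ with $x(q')=x(q)$ and $|q'-q|=O(\varepsilon^{3N})$. In the original coordinates, all other bitangents of this chain project to points at distance at least $\mathrm{const}\cdot\varepsilon^{k+2}$ from $z_0=\pi(p)$. For the letters $g_2^{\pm1}$ this follows from the positions of the feet. For the letters $g_1^{\pm1}$, the coordinate $c$ differs by a quantity of order $\varepsilon^{k+1}$.

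Step 3. We close the gap. In a fixed Darboux chart of $U$, let $\ell$ be the affine Hamiltonian, vanishing at $z_0$, whose time-one map translates $\pi(q')$ to $z_0$. For $t\in[0,1]$, let $h$ be the product of $\ell+t\varepsilon^{3N}$ and a rescaled bump function. We take the latter supported in the ball $\Omega$ of radius $\varepsilon^{k+3}$ around $z_0$ and equal to $1$ on the ball of half that radius. Let $\psi_s$ be the flow of $h$, and define $\Psi\colon Y\to Y$ by
$$
\Psi(x,z)=(x,\psi_{\chi(x)}(z)).
$$
Here $\chi$ is a bump function of width proportional to $\varepsilon$, equal to $1$ near $x(q)$, whose support contains no other root of $P(\cdot,z_0)$. The $C^l$ norm of $\Psi-\id$ is $O(\varepsilon^{3N-(k+3)(l+1)})$.

On $\operatorname{supp}\chi'\times\Omega$ we have $|P|\ge\mathrm{const}\cdot\varepsilon^{k+1}$. So, near each point of $W$, the map $\Psi$ is either $\id$ or $\id\times\psi_1$. It therefore carries $\Sigma$ and its characteristics to those of the flag $\Psi(W)\subset Y$, and it turns our chain into a cycle. We have
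$$
\psi_1^*\lambda-\lambda=dA,\qquad A=\int_0^1(\lambda(X_h)\pm h)\circ\psi_s\,ds,
$$
with $A$ supported in $\Omega$ and the sign fixed by the convention for $\omega$. The only end point of an arc in $\operatorname{supp}\chi\times\Omega$ is $q'$, and the trajectory of $\pi(q')$ does not depend on $t$. Hence the action of the cycle is $\mathrm{const}\mp t\varepsilon^{3N}$.

Do this for all large $N$, with $\varepsilon=\varepsilon_N$ decreasing rapidly. The $N$-th ball and the bitangents of the $N$-th chain lie where $|a_1|$ is of order $\varepsilon_N^2$, so the constructions do not interfere and the balls miss $S$. By the $C^l$ bound, the maps $\Psi$ combine to a smooth diffeomorphism infinitely tangent to the identity on $S$. We obtain formally equivalent flags $W^t\subset Y$. They have cycles shrinking to $O$ whose actions are non-constant affine functions of $t$. By Step 1, each smooth class contains $W^t$ only for a null set of $t\in[0,1]$.
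\end{proof}

\section{Discussion}

We have shown that Taylor series along $S$ determine a glancing pair exactly when $k\le2$, and a flag exactly when $k\le3$. For pairs of order two, the smooth classes are described by the coefficients of \eqref{eq/series}. The first invariant is the coefficient $c_{11}$ of $xy$, a function on the symplectic manifold of asymptotic rays.

Two questions are left open. The first is the homogeneous version of Theorem~\ref{theorem/nf}, which is the one needed for boundary value problems. Since Theorem~\ref{theorem/equation} does not involve the symplectic form, we expect it to apply there as well. The second is to find complete smooth invariants in the cases of Theorems~\ref{theorem/pairs} and~\ref{theorem/flags}. The invariants used in those proofs distinguish uncountably many classes, but we do not claim that they are complete.

\end{document}
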